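\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\floor}[1]{\left\lfloor {#1} \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil {#1} \right\rceil}

\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Uniform}{Uniform}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\title{Finding long increasing paths in random edge orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Give the edges of $K_n$ independent uniformly random labels. With
  probability $1-o(1)$ there is a Hamiltonian path along which the labels
  increase. The known proofs count such paths without locating one, and the
  known efficient algorithms miss a constant fraction of the vertices.

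  We prove that this gap is unavoidable for algorithms that read only a small
  part of the input. An algorithm may adaptively ask for the label of an edge,
  or for the next or previous edge at a vertex, and its computation is
  unrestricted. With up to $n^{3/2}/\log^5 n$ such probes, the greatest length
  that can be found is $(1-e^{-e}+o(1))n \approx 0.934n$, and linearly many
  probes already come arbitrarily close to it. We also prove that finding an
  increasing path of length $0.995n$ requires $n^{2-o(1)}$ probes.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Szekeres~\cite{ES} showed that every long sequence of numbers has
a long monotone subsequence. Chv\'atal and Koml\'os~\cite{CK} asked what
survives of this when the numbers are written on the edges of a complete graph.
Given distinct labels $f(e)$ on the edges of $K_n$, call a path
\emph{increasing} if its labels increase from one end to the other. A path has
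no repeated vertices, and its length is its number of edges. If vertices were
allowed to repeat, length $n-1$ could always be achieved, by a theorem of Graham
and Kleitman~\cite{GK}. Paths are harder. After work of Graham and Kleitman and
of Milans~\cite{Milans}, the best published lower bound in the worst case is
$n^{1-o(1)}$, due to Buci\'c, Kwan, Pokrovskiy, Sudakov, Tran, and
Wagner~\cite{BKPSTW}. The best published upper bound is $(\frac12+o(1))n$, due
to Calderbank, Chung, and Sturtevant~\cite{CCS}.

Lavrov and Loh~\cite{LL} began the study of the average case. As in their
analysis of algorithms, we take the labels to be independent $\Uniform(0,1)$
random variables, which order the edges uniformly at random. An event holds
\emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$, and all
logarithms are natural.

Lavrov and Loh proved two results of different kinds. The first is
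constructive: the greedy algorithm a.a.s.\ reaches length $(1-\frac1e+o(1))n$,
and their $k$-greedy algorithm, which looks a bounded distance ahead, reaches
$0.85n$. The second is a second moment calculation, which shows that an
increasing Hamiltonian path exists with probability at least $\frac1e-o(1)$.
Martinsson~\cite{Martinsson} raised this probability to $1-o(1)$. On the
constructive side, Angel, Ferber, Sudakov, and Tassion~\cite{AFST} remarked that
their method for building long increasing trails gives paths of length about
$(1-e^{-e})n$. This leaves a basic question. Can a better search find the
Hamiltonian paths that are known to exist, or at least come close?

We study this question by counting how much of the input an algorithm reads. We
allow two kinds of \emph{probe}. A \emph{label probe} names an edge and receives
its label. A \emph{neighbor probe} names a vertex $v$ and a number $t$, and
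receives the edges at $v$ whose labels are nearest to $t$ from strictly above
and from strictly below, together with those labels. Neighbor probes suffice to
implement the oracle used in~\cite{LL}. The algorithm may be randomized, may
choose each probe in light of all previous answers, and may compute without
limit. It commits to nothing until the end, when it outputs a sequence of
distinct vertices.

The length suggested in~\cite{AFST} needs very few probes. We include a proof,
since none is written out there.

\begin{prop}
  \label{prop:algorithm}
  For every $\epsilon>0$, there is an algorithm which makes $O_\epsilon(n)$
  probes and a.a.s.\ finds an increasing path of length at least
  $(1-e^{-e}-\epsilon)n$.
\end{prop}

A larger budget permits many other strategies. An algorithm can search forward
and backward from many starting points, keep exponentially many candidates
alive, and choose among them at the end. Our first theorem shows that, over a
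wide range of budgets, none of this improves the constant.

\begin{theorem}
  \label{thm:sharp}
  Fix $\epsilon>0$. If an algorithm makes at most $n^{3/2}/\log^5 n$ probes,
  then the probability that it outputs an increasing path of length at least
  $(1-e^{-e}+\epsilon)n$ is $o(1)$.
\end{theorem}

\noindent \textbf{Remark.} The exponent $3/2$ comes from the birthday paradox.
Above it, separate searches meet often enough to be spliced together, and the
algorithm can hold a family of exponentially many long paths.

\medskip

Even with splicing, the almost-Hamiltonian paths stay out of reach until the
budget is close to the size of the whole input.

\begin{theorem}
  \label{thm:gap}
  Let $A=A(n)$ grow faster than every power of $\log n$. If an algorithm makes
  at most $n^2/A$ probes, then the probability that it outputs an increasing
  path of length at least $0.995n$ is $o(1)$.
\end{theorem}

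By Martinsson's theorem, an algorithm that reads all $\binom n2$ labels can
a.a.s.\ output an increasing Hamiltonian path. So the number of probes needed to
reach length $\alpha n$ is $O(n)$ for every fixed $\alpha<1-e^{-e}$, is at least
$n^{3/2-o(1)}$ for every fixed $\alpha>1-e^{-e}$, and is $n^{2-o(1)}$ for
$0.995\le\alpha<1$.

These results have three limitations. They do not improve the worst-case bounds
in the problem of Chv\'atal and Koml\'os. They count probes and not running
time, so they say nothing about polynomial-time algorithms that read every
label. Finally, for budgets between those of the two theorems, they place the
optimal constant only between $0.934$ and $0.995$. We expect the lower value to
be correct.

\begin{conjecture}
  The conclusion of Theorem~\ref{thm:sharp} holds for every algorithm that makes
  $o(n^2)$ probes.
\end{conjecture}

Probe lower bounds in random graphs were proved for long paths by Ferber,
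Krivelevich, Sudakov, and Vieira~\cite{FKSV}, and for cliques by Feige,
Gamarnik, Neeman, R\'acz, and Tetali~\cite{FGNRT}. The closest antecedent of
Theorem~\ref{thm:sharp} is the work of Addario-Berry and Maillard~\cite{AM} on
searching a randomly weighted tree. We follow their idea of cutting a solution
into blocks and bounding the progress in each block given the past. In our
setting the blocks must be taken in order of discovery, since a search can start
anywhere and searches can meet. We record these events in a forest, and show
that the output path follows the forest for long stretches. The main step for
Theorem~\ref{thm:gap} is that such a stretch, read in one of its two directions,
involves no choices at all. This forces the algorithm to give up half of the
entropy of the partial paths available to it.

\section{The length reached with linearly many probes}
\label{sec:algorithm}

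In this section we prove Proposition~\ref{prop:algorithm}. Fix
$0<\epsilon<\frac12$, and let $D$ and $K$ be large integers. The algorithm
starts with a one-vertex path $P$. For $i=1,\dots,\floor{n/D}$, it performs the
following round with the interval $I=((i-1)D/n,\,iD/n]$.

\begin{enumerate}
  \item From the last vertex $v$ of $P$, run a breadth-first search to depth
    $3D$, through vertices outside $P$ and along edges with labels in $I$.
  \item If the search needs more than $K$ probes, abandon the round. Otherwise,
    append to $P$ a longest increasing path from $v$ in the searched graph that
    avoids the other vertices of $P$.
\end{enumerate}

This uses at most $Kn/D$ probes. The algorithm ignores any returned edge whose
label lies outside $I$, and so does our analysis.

Say that a vertex is \emph{visited} in a round if it is $v$ or an endpoint of an
edge found in that round. Let $y$ be the fraction of vertices outside $P$. We
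follow the algorithm as long as $y\ge e^{-e}$ and no vertex has been visited in
more than $5\log n$ rounds. At the start of such a round, each vertex meets
$O(\log n)$ edges found earlier. Given the past, the remaining labels are
independent, and each is uniform on a set of measure $1-o(1)$ that contains $I$.

Rescale $I$ to $[0,D]$. Uniformly over the past, the search is then approximated
in distribution by the first $3D$ levels of a random tree, in which the labels
from each vertex to its children form a Poisson process of rate $y$. The
vertices reached by increasing paths form a Yule process: each gives birth at
rate $y$ from the time of its own birth. By a theorem of
Kingman~\cite{Kingman}, the first birth in generation $m$ of a rate-one Yule
process almost surely occurs at time $(1/e+o(1))m$. So if we take $D$ large and
then $K$ large, each round adds at least $(1-\epsilon)eDy$ edges with
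conditional probability at least $1-\epsilon$.

A given vertex other than $v$ is visited with conditional probability at most
$2KD/n$, and $v$ is replaced with conditional probability at least $\frac12$.
Hence a.a.s.\ every vertex plays the role of $v$ in at most $3\log n$ rounds and
is visited in at most $\log n$ others, and the limit on visits is never reached.

In each round, $\log(1/y)$ increases by $O(1/n)$, and by at least
$(1-\epsilon)^2eD/n$ in conditional expectation. By the Azuma--Hoeffding
inequality, a.a.s.\ either $y$ falls below $e^{-e}$, or at the end
$\log(1/y)\ge(1-\epsilon)^2e-o(1)$. Since $\epsilon$ is arbitrary, this proves
Proposition~\ref{prop:algorithm}. \hfill$\Box$

\section{The discovery forest}
\label{sec:forest}

This section sets up the framework for both theorems. Write $L=\log n$. Consider
an algorithm with a budget of $Q$ probes, where $n\le Q\le n^2/L^8$. By fixing
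its random bits, we may assume that it is deterministic. We write $P$ for its
output, and put
\[
  T=\ceil{n/L^2},\qquad H=\ceil{QL^4/n},\qquad M=QL^4/T,\qquad
  \rho=(1-2/L)^{-1}.
\]
Note that $\rho^n=e^{o(n)}$.

\subsection{Exposing the labels}

Divide $[0,1]$ into $T$ equal \emph{windows}, numbered from left to right. A
\emph{node} is a pair $(v,s)$ consisting of a vertex and a window. If the label
of $uv$ lies in window $s$, we regard $uv$ as joining the nodes $(u,s)$ and
$(v,s)$.

\begin{lemma}
  \label{lem:typical}
  A.a.s., every node has degree between $1$ and $2L^2$, and no window contains
  an increasing path of length $\ceil{6L^2}$.
\end{lemma}

\begin{proof}
  Each degree is binomial with mean $(1+o(1))L^2$, so the first claim follows
  from Chernoff's bound. With $m=\ceil{6L^2}$, the expected number of paths in
  the second claim is at most $Tn^{m+1}T^{-m}/m!\le nT(eL^2/m)^m=o(1)$.
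\end{proof}

We answer the probes by a sequence of \emph{steps}, each of which concerns a
single edge whose label has not yet been revealed.

\begin{enumerate}
  \item A label probe of an unrevealed edge takes one step, which reveals the
    label.
  \item For a neighbor probe $(v,t)$ with $t$ in window $s$, we \emph{scan}
    those of the nodes $(v,s-1)$, $(v,s)$, $(v,s+1)$ that exist and have not
    been scanned before. The scan of $(v,s')$ has one step for each unrevealed
    edge at $v$. This step tests whether the label lies in window $s'$, and
    reveals it if so.
  \item A node is \emph{marked} when its scan begins, or when an edge at it is
    revealed by one of the first two rules. After each probe, every vertex with
    at least $H$ marked nodes is declared \emph{heavy}, and all remaining labels
    at that vertex are revealed, one per step. These \emph{bulk} edges do not
    mark any nodes. Later probes at a heavy vertex need no steps or scans.
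\end{enumerate}

If every node has positive degree, these rules determine the answer to each
probe. If they ever fail to do so, we halt; by Lemma~\ref{lem:typical}, this has
probability $o(1)$. There are at most $n^3$ steps. The \emph{history} at a given
moment consists of the outcomes of all steps so far.

One probe marks at most three nodes of any vertex, so no vertex ever has more
than $H+2\le T/L$ marked nodes. An edge is tested in a window only if one of its
endpoints is marked there, so it is excluded from at most $2T/L$ windows. As
in~\cite{LL}, the unrevealed labels stay independent and uniform on their
remaining ranges. This gives the following property, which we use throughout.

\begin{enumerate}
  \item[(D)] Given the history at any moment, the labels of the unrevealed edges
    are independent, and each has density at most $\rho$.
\end{enumerate}

Call a window \emph{crowded} if it has more than $M$ marked nodes at the end.

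\begin{lemma}
  \label{lem:exceptional}
  A.a.s., if $P$ is increasing, then at most $L$ of its edges are never
  revealed, and $O(n/L^2)$ of its edges are bulk edges or lie in crowded
  windows.
\end{lemma}

\begin{proof}
  The final history determines $P$. By (D), any $m$ specified unrevealed edges
  have increasing labels with probability at most $\rho^m/m!$, which gives the
  first claim.

  Now assume the conclusions of Lemma~\ref{lem:typical}. Each probe marks at
  most $7L^2$ nodes. So there are at most $7QL^2/H\le7n/L^2$ heavy vertices,
  each meeting at most two edges of $P$. There are also at most
  $7QL^2/M=7T/L^2$ crowded windows, each containing at most $6L^2$ edges of $P$.
\end{proof}

\subsection{Tree edges and runs}

Suppose that an edge is revealed by a label probe or a scan. If both of its
nodes were already marked, we call it a \emph{cross edge}. Otherwise we call it
a \emph{tree edge}. Its \emph{child} is an end that was unmarked, chosen by a
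fixed rule if both were, and its \emph{parent} is the other end. Each node $z$
is the child of at most one tree edge, which we call the \emph{parent edge} of
$z$. That edge is revealed before any edge of which $z$ is the parent. So the
tree edges form a rooted forest on the nodes.

A \emph{run} is a directed path in $K_n$ of one of the following three types:
\begin{enumerate}
  \item an \emph{outward} run, consisting of tree edges from one window, each
    traversed from parent to child;
  \item an \emph{inward} run, consisting of tree edges from one window, each
    traversed from child to parent;
  \item a single edge that is not a tree edge.
\end{enumerate}
The edges of an outward or inward run are revealed in order from one end to the
other. Consequently, the edges of a run that are revealed during any interval of
steps form a subpath, which is again a run unless it is empty.

Finally, the \emph{span} of an increasing path is its last label minus its first
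label. Edge-disjoint subpaths of one increasing path have total span at most
$1$.

\section{\boldmath The threshold $1-e^{-e}$}
\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}, so we take
$Q=\floor{n^{3/2}/L^5}$.

\subsection{Heuristic calculation}

Suppose that a known set of $xn$ vertices has been used. The expected number of
ways to add $m$ edges within a span of $\sigma$ is about $((1-x)n\sigma)^m/m!$.
This is exponentially small unless $\sigma$ is at least about $m/(e(1-x)n)$. A
path of length $\alpha n$ built in this way therefore needs
\[
  \int_0^\alpha\frac{dx}{e(1-x)}\le1,
\]
or $\alpha\le1-e^{-e}$. The Hamiltonian paths escape this calculation because
there are exponentially many choices for the set of used vertices, and a few of
them have unusually good continuations. We must show that the algorithm has only
$e^{o(n)}$ choices at each stage.

\subsection{Counting runs}

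\begin{lemma}
  \label{lem:very-few-runs}
  A.a.s., if $P$ is increasing, then it can be cut into at most
  $r=\floor{4n/L^{3/2}}$ runs.
\end{lemma}

\begin{proof}
  A scan can produce cross edges only to nodes that were marked before it began.
  If its window had at most $M$ marked nodes at that time, then by (D) it
  produces at most $\rho M/T$ cross edges in conditional expectation. A label
  probe of an unrevealed edge $uv$ produces a cross edge only if the label lies
  in one of the fewer than $H$ windows where $u$ is marked. This has conditional
  probability at most $\rho H/T$. Hence the expected number of cross edges in
  uncrowded windows is at most
  \[
    \frac{\rho Q(3M+H)}{T}=O\!\left(\frac{Q^2L^8}{n^2}\right)
    =O\!\left(\frac n{L^2}\right).
  \]
  By Markov's inequality and Lemma~\ref{lem:exceptional}, a.a.s.\ an increasing
  output has $X\le(1+o(1))n/L^{3/2}$ edges that are not tree edges. Delete
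  these, and cut $P$ wherever it changes windows. This leaves at most $X+T$
  paths in the forest, and each is an inward run followed by an outward run,
  either of which may be empty. So $3X+2T\le r$ runs suffice.
\end{proof}

\subsection{Estimating the span of a block}

Fix $0<\epsilon<1$ and let $m=\floor{\epsilon n}$. Suppose that $P$ is an
increasing path of length $\ell$, cut into at most $r$ runs. List its revealed
edges in the order in which they were revealed, and divide the list into
\emph{blocks} of $m$ edges, discarding any remainder. A block meets each run in
at most one subpath. We define the span of the block to be the total span of
these subpaths.

\begin{lemma}
  \label{lem:block}
  A.a.s., if $P$ is increasing and is cut into at most $r$ runs, then each block
  has span greater than
  \[
    \sigma_i=\frac{(1-\epsilon)m}{e(n-i)},
  \]
  where $i$ is the number of edges that precede the block in the list.
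\end{lemma}

\begin{proof}
  Let $\tau$ be the step that revealed the $i$-th edge of the list, with
  $\tau=0$ if $i=0$. Let $S$ be the set of vertices of the first $i$ edges, so
  that $|S|\ge i$. These edges form at most $r$ runs. Given the history up to
  step $\tau$, each run is determined by its two end nodes. So the history
  determines a list of at most $n^{4r}=e^{o(n)}$ possibilities for $S$.

  Fix $\tau$ and $i$, condition on the history, and fix one such set $S$. The
  block consists of $q\le r$ edge-disjoint increasing paths with $m$ edges in
  total. All of these edges are unrevealed at step $\tau$, and the $m-q$
  internal vertices of the paths lie outside $S$. There are $e^{o(n)}$ choices
  for $q$, the lengths of the paths, and their end vertices. There are at most
  $(n-i)^{m-q}$ choices for the internal vertices.

  If the paths are increasing and have total span at most $\sigma_i$, then the
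  $m-q$ differences between consecutive labels are positive and sum to at most
  $\sigma_i$. By (D), this has probability at most
  $\rho^m\sigma_i^{m-q}/(m-q)!$. The conditional probability that some choice
  succeeds is therefore at most
  \[
    e^{o(n)}\max_{q\le r}\frac{((n-i)\sigma_i)^{m-q}}{(m-q)!}
    \le e^{o(n)}\max_{q\le r}\left(\frac{(1-\epsilon)m}{m-q}\right)^{m-q}
    =e^{o(n)}(1-\epsilon)^m .
  \]
  A union bound over $\tau$, $i$, and $S$ completes the proof.
\end{proof}

By Lemma~\ref{lem:exceptional}, a.a.s.\ the number $B$ of blocks satisfies
$(B-1)m\ge\ell-L-2m$. The spans of the blocks sum to at most $1$. So if
$B\ge1$, Lemmas~\ref{lem:very-few-runs} and~\ref{lem:block} give
\[
  \frac e{1-\epsilon}\ge\sum_{a=0}^{B-1}\frac m{n-am}
  \ge\log\frac n{n-(B-1)m}\ge\log\frac n{n-\ell+L+2m}.
\]
Thus $\ell\le(1-e^{-e/(1-\epsilon)}+2\epsilon+o(1))n$, and this bound is trivial
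if $B=0$. Letting $\epsilon$ tend to $0$ proves Theorem~\ref{thm:sharp}.
\hfill$\Box$

\section{Almost-Hamiltonian paths}
\label{sec:gap}

We turn to Theorem~\ref{thm:gap}. We may assume that $A\le n$, that
$Q=\floor{n^2/A}$, and that the output has exactly $\ell$ edges, where
\[
  \ell=\ceil{0.995n},\qquad j=\ceil{n/4},\qquad r=\floor{\frac{7n}{\log A}},
  \qquad\lambda=\rho n.
\]
The assumption on $A$ says that $r=o(n/\log L)$. The expected number of
increasing paths of length $\ell$ is
\begin{equation}
  \label{eq:first-moment}
  \frac{n!}{(n-\ell-1)!\,\ell!}=n\binom{n-1}{\ell}\le e^{0.032n}
\end{equation}
for large $n$, since $-0.005\log0.005-0.995\log0.995=0.0314\ldots$.

We will stop the algorithm when it has revealed $j$ edges of its eventual
output. To describe what it holds at that moment, define a \emph{fragment} $F$
to be a family of vertex-disjoint directed increasing paths, with $j$ edges in
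total, all revealed, together with a division of these paths into at most $r$
runs. We require the label ranges of the paths to be disjoint intervals. Let
$c(F)$ be the number of paths, and let $s(F)$ be the total span of the runs.

The proof rests on three lemmas.

\begin{lemma}
  \label{lem:few-runs}
  A.a.s., if $P$ is increasing, then it can be cut into at most $r$ runs.
\end{lemma}

\begin{lemma}
  \label{lem:span}
  A.a.s., whenever at most $r$ edge-disjoint subpaths of an increasing path of
  length $\ell$ have $j$ edges in total, their total span is at least $0.15$.
\end{lemma}

\begin{lemma}
  \label{lem:square-root}
  There is a deterministic sequence $\delta_n\to0$ such that a.a.s.
  \[
    \sum_F n^{-c(F)}e^{-\lambda s(F)/2}\le e^{\delta_nn},
  \]
  where the sum is over all fragments at the end of the process.
\end{lemma}

For a count of all increasing paths, the natural weight would be
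$e^{-\lambda s(F)}$. Lemma~\ref{lem:square-root} says that for the revealed
ones, the square root of this weight is already enough.

\subsection{Completing a fragment}

We first deduce Theorem~\ref{thm:gap} from the lemmas. Fix a step $\tau$, and
condition on the history up to that step. This determines the set $\cF_\tau$ of
fragments whose edges have been revealed by then. A \emph{completion} of
$F\in\cF_\tau$ is an increasing path of length $\ell$ that contains the directed
paths of $F$, and whose other $\ell-j$ edges are unrevealed at step $\tau$.

Write $c=c(F)$. The label ranges of the paths of $F$ leave $c+1$ gaps in
$[0,1]$, whose lengths $g_0,\dots,g_c$ sum to at most $1-s(F)$. Suppose that
$d_i$ of the new edges are to have labels in the $i$-th gap. The $\ell+1-j-c$
new vertices can be chosen in $(n-j-c)!/(n-\ell-1)!$ ways. By (D), each choice
gives a completion with probability at most
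$\rho^{\ell-j}\prod_ig_i^{d_i}/d_i!$. Summing over the $d_i$ by the multinomial
theorem, we find that the expected number of completions of $F$ is at most
\begin{equation}
  \label{eq:completions}
  \rho^{\ell-j}\,\frac{(n-j-c)!}{(n-\ell-1)!}\cdot
  \frac{(1-s(F))^{\ell-j}}{(\ell-j)!}
  \le e^{o(n)}\,n^{-c}\binom{n-j}{\ell-j}(1-s(F))^{\ell-j}.
\end{equation}
Here we used $c\le r=o(n)$ and $(n-j-c)!\le(n-j)!\,(2/n)^c$.

The binomial coefficient is at most $e^{0.031n}$ for large $n$, since
$0.005\log150+0.745\log\frac{150}{149}=0.0300\ldots$. The function
$(1-s)^{\ell-j}e^{\lambda s/2}$ is decreasing in $s$, and
$0.745\log0.85+0.075=-0.04607\ldots$. So for $s\ge0.15$ and large $n$,
\[
  (1-s)^{\ell-j}\le e^{-0.046n}e^{-\lambda s/2}.
\]
Suppose that the sum in Lemma~\ref{lem:square-root}, restricted to $\cF_\tau$,
is at most $e^{\delta_nn}$. This event is determined by the history. Then
by~\eqref{eq:completions}, the conditional probability that some
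$F\in\cF_\tau$ with $s(F)\ge0.15$ has a completion is at most
$e^{-0.015n+o(n)}$. By Lemma~\ref{lem:square-root} and a union bound over
$\tau$, a.a.s.\ no such completion exists at any step.

On the other hand, suppose that $P$ is increasing and that the conclusions of
Lemmas~\ref{lem:exceptional}, \ref{lem:few-runs}, and~\ref{lem:span} hold. Let
$\tau$ be the step that reveals the $j$-th edge of $P$. The edges of $P$
revealed so far meet each run of $P$ in at most one subpath, so they form a
fragment $F\in\cF_\tau$. It satisfies $s(F)\ge0.15$, and $P$ is a completion of
it. Hence $P$ is increasing with probability $o(1)$, which proves
Theorem~\ref{thm:gap}. \hfill$\Box$

\subsection{Counting runs}

There are now too many cross edges to bound them all. Instead, we show that each
new run costs so much in the first moment that no path of length $\ell$ has many
of them.

\begin{proof}[Proof of Lemma~\ref{lem:few-runs}]
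  Suppose that $P=v_0v_1\ldots v_\ell$ is increasing, and assume the conclusions
  of Lemmas~\ref{lem:typical} and~\ref{lem:exceptional}. Call an internal vertex
  $v_i$ \emph{ordinary} if its two edges on $P$ are both revealed, are not bulk
  edges, and lie in the same uncrowded window $s_i$. All but $O(n/L^2)$ vertices
  of $P$ are ordinary. An ordinary vertex is \emph{discovered} if one of its two
  edges is the parent edge of $(v_i,s_i)$, and is \emph{foreseen} otherwise.

  Suppose that $b$ vertices of $P$ are not discovered. Distinct discovered
  vertices have distinct parent edges, so fewer than $b$ edges of $P$ are not
  tree edges. At a discovered vertex whose edges are both tree edges, a run can
  continue. Hence $P$ can be cut into at most $3b$ runs. It therefore suffices
  to show that a.a.s.\ there are fewer than $2k$ foreseen vertices, where
  $k=\ceil{n/\log A}$.

  Let $v_i$ be foreseen, and consider the step that reveals the first of its two
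  edges. Either $(v_i,s_i)$ was marked before this step, or the step is a label
  probe. So, before either of its edges is revealed, $v_i$ can be identified by
  a \emph{name} of one of the following forms:
  \begin{enumerate}
    \item the vertex of the $a$-th node marked in window $s_i$, where $a\le M$;
    \item the other vertex in the $a$-th label probe of an unrevealed edge at
      $v_{i-1}$, or at $v_{i+1}$, where $a\le2L^2(H+2)$.
  \end{enumerate}
  The last bound holds because each such probe reveals an edge at one of the at
  most $H+2$ marked nodes of that vertex. The number of names is
  $M'=O(nL^6/A)$.

  If there are $2k$ foreseen vertices, we can choose a set $I$ of $k$ of their
  positions, no two consecutive. We take a union bound. Fix $I$, the vertices
  $v_i$ for $i\notin I$, and a window $s_i$ and a name for each $i\in I$. The
  vertices in the positions of $I$ are then identified during the process. Call
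  the outcome \emph{valid} if they are all identified, all $\ell+1$ vertices are
  distinct, and for each $i\in I$, both edges at $v_i$ are unrevealed when $v_i$
  is identified. Write $e_i=v_{i-1}v_i$. We claim that for every Borel set
  $B\subseteq[0,1]^\ell$,
  \begin{equation}
    \label{eq:density}
    \Pr\big[\text{the outcome is valid and }(f(e_1),\dots,f(e_\ell))\in B\big]
    \le\rho^{2k}\operatorname{vol}(B).
  \end{equation}

  It is enough to prove this for a box $B=J_1\times\dots\times J_\ell$. At each
  moment, give $e_i$ the factor $\Pr[f(e_i)\in J_i\mid\text{history}]$ if both
  of its ends have been identified, and the factor $\rho|J_i|$ otherwise. Let
  $Y$ be the product of the factors, and set $Y=0$ once an identification
  violates validity. Distinct edges have conditionally independent labels, so
  $Y$ is a martingale between identifications. By (D), an identification cannot
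  increase $Y$. Initially $Y=\rho^{2k}\operatorname{vol}(B)$. At the end of a
  valid outcome, $Y$ is the conditional probability that the labels lie in $B$.
  This proves~\eqref{eq:density}.

  Apply~\eqref{eq:density} to the set of increasing label vectors in which
  $f(e_i)$ and $f(e_{i+1})$ lie in window $s_i$ for each $i\in I$. For different
  choices of the windows these sets are disjoint, so their total volume is at
  most $1/\ell!$. The union bound is therefore at most
  \[
    \binom\ell k\,\frac{n!}{(n-\ell-1+k)!}\,\frac{(\rho^2M')^k}{\ell!}
    \le n\binom{n-1}\ell\left(\frac{e\ell}k\cdot
    \frac{\rho^2M'}{n-\ell}\right)^k .
  \]
  The base of the last power is $O(L^7/A)=A^{-1+o(1)}$, so that power is
  $e^{-(1-o(1))n}$. By~\eqref{eq:first-moment}, the whole expression is $o(1)$.
\end{proof}

\subsection{Estimating spans}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
  Fix a path of length $\ell$ and the positions of the subpaths. Since $r=o(n)$,
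  there are $e^{o(n)}$ choices for these positions. Conditioned on the path
  being increasing, its labels are the order statistics of $\ell$ independent
  uniform variables, and their spacings are exchangeable. The total span of the
  subpaths is a sum of at least $j-r$ specified spacings. So it is less than
  $0.15$ with probability at most $\Pr[\Bin(\ell,0.15)\ge j-r]$. By Chernoff's
  bound, this is at most $e^{-0.034n}$ for large $n$, because
  \[
    0.25\log\frac{0.25}{0.15\cdot0.995}+0.745\log\frac{0.745}{0.85\cdot0.995}
    =0.0344\ldots.
  \]
  By~\eqref{eq:first-moment}, the expected number of counterexamples is at most
  $e^{-0.002n+o(n)}$.
\end{proof}

\subsection{Counting fragments}

We need a uniform bound on the growth of the forest. If a node $z$ has a parent
edge, let $t(z)$ be its label. For $d\ge0$, define
\[
  Z^+_d(z)=\sum_y e^{-\lambda|t(y)-t(z)|},
\]
where $y$ ranges over the descendants $d$ generations below $z$ for which $t$
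increases along the path from $z$ to $y$. Define $Z_d^-(z)$ in the same way,
with $t$ decreasing.

\begin{lemma}
  \label{lem:growth}
  A.a.s., at the end of the process, $Z_d^\pm(z)\le10L$ for every $d\le n$ and
  every node $z$ that has a parent edge.
\end{lemma}

\begin{proof}
  Fix $z$ and $d$. We treat $Z_d^+(z)$, as the other case is symmetric. Start at
  the step where $z$ receives its parent edge. Call a node $y$ \emph{relevant}
  if it is $z$, or is a descendant at most $d$ generations below $z$ with $t$
  increasing from $z$ to $y$. Give it the weight
  $w(y)=e^{-\lambda(t(y)-t(z))}\le1$. If $y=(v,s)$ is fewer than $d$ generations
  below $z$, let $m(y)$ be the number of unrevealed edges at $v$ that have not
  been tested in window $s$. If it is exactly $d$ generations below, let
  $m(y)=n$. Put
  \[
    Y=\prod_{y\text{ relevant}}\left(1-\frac{w(y)}2\right)^{-m(y)/n}.
  \]

  We claim that $Y$ is a supermartingale. All relevant nodes are marked and lie
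  in one window, so a given step can attach a new relevant child to at most one
  of them. If there is no such node, the step cannot increase $Y$. Otherwise,
  let $y$ be that node and let $a=w(y)/2$. The step decreases $m(y)$ by one,
  which multiplies $Y$ by $(1-a)^{1/n}$. By (D), the conditional expectation of
  the factor contributed by a new child is at most
  \[
    1+\rho\int_0^\infty\left(\frac1{1-ae^{-\lambda x}}-1\right)dx
    =1-\frac\rho\lambda\log(1-a)\le(1-a)^{-1/n}.
  \]
  This proves the claim.

  Initially $Y\le2$, and at the end $Y\ge\exp(Z_d^+(z)/2)$. So $Z_d^+(z)>10L$
  with probability at most $2n^{-5}$. There are $O(n^3)$ choices of $z$, $d$,
  and the sign.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:square-root}]
  Assume the conclusions of Lemmas~\ref{lem:typical} and~\ref{lem:growth}. Write
  $s(F)=s_{\mathrm{out}}(F)+s_{\mathrm{in}}(F)$, where the two terms are the
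  total spans of the outward and inward runs. We first show that
  \begin{equation}
    \label{eq:out}
    \sum_Fn^{-c(F)}e^{-\lambda s_{\mathrm{out}}(F)}\le e^{o(n)}.
  \end{equation}

  List the runs of $F$ in increasing order of their labels. Since $r=o(n)$,
  there are $e^{o(n)}$ choices for the number of runs, their lengths, their
  types, and which of them begin a new path of $F$. The windows of the runs form
  a weakly increasing sequence, so there are at most $2^{T+r}=e^{o(n)}$ choices
  for them. Fix all of this information, and choose the runs one at a time.

  The first vertex of a run is already known unless the run begins a new path.
  In that case there are $n$ choices, which cancel one factor of $n^{-1}$. There
  are then at most $2L^2$ choices for the first edge of the run. If the run is
  inward, the rest of it is determined, because each further edge is the parent
  edge of the current node. If it is outward, has length $d+1$, and its first
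  edge has child $z$, then the sum of $e^{-\lambda\cdot\text{span}}$ over its
  continuations is $Z_d^+(z)\le10L$. So the left side of~\eqref{eq:out} is at
  most $e^{o(n)}(20L^3)^r$. This is $e^{o(n)}$, because $r=o(n/\log L)$.

  Now read each fragment backward, from its largest label to its smallest.
  Outward and inward runs exchange roles, and the same argument with $Z_d^-$
  gives
  \begin{equation}
    \label{eq:in}
    \sum_Fn^{-c(F)}e^{-\lambda s_{\mathrm{in}}(F)}\le e^{o(n)}.
  \end{equation}
  By the Cauchy--Schwarz inequality, the sum in Lemma~\ref{lem:square-root} is
  at most the geometric mean of the sums in~\eqref{eq:out} and~\eqref{eq:in}.
  All of the $o(n)$ terms above are deterministic, so the lemma follows.
\end{proof}

\end{document}
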